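\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fn}{\mathcal{F}_n}

\begin{document}
\title{A short proof of the spectral asymptotics\\ of Zakharov--Shabat operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the asymptotics of Kappeler, Schaad and Topalov for Zakharov--Shabat
operators with complex periodic Sobolev potentials from a single estimate of the
Floquet matrix along an explicit sequence of points. All bounds are uniform on
bounded sets of potentials. In the selfadjoint case the argument also improves
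their $\ell^4$ remainder for the periodic eigenvalues to an $\ell^2$ remainder.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorems of Kappeler, Schaad and Topalov
\cite{KST} on the large eigenvalues of the Zakharov--Shabat (ZS) operator
\[
L(\varphi)=R\,\partial_x+\Phi,\qquad
R=\begin{pmatrix} i&0\\0&-i\end{pmatrix},\qquad
\Phi=\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix}.
\]
These theorems are used in \cite{KST2} to study the nonlinear Fourier transform of
the defocusing NLS equation. Let $H^N$ be the Sobolev space of order $N$ of complex
functions on $\mathbb{R}/\mathbb{Z}$. The potential $\varphi=(\varphi_1,\varphi_2)$
belongs to $H^N_c:=H^N\times H^N$ for an integer $N\ge1$, and $H^N_r$ is the
subspace on which $\varphi_2=\overline{\varphi_1}$.

Let $M(x,\lambda)$ be the matrix solution of $L(\varphi)M=\lambda M$ with
$M(0,\lambda)=I$. It is entire in $\lambda$ and has determinant $1$. From the Floquet
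matrix $M(1,\lambda)=\left(\begin{smallmatrix}m_1&m_2\\m_3&m_4\end{smallmatrix}\right)$
one forms
\[
\Delta:=m_1+m_4,\qquad \delta:=m_2+m_3,\qquad \chi_D:=\frac{m_4+m_3-m_2-m_1}{2i}.
\]
Counted with multiplicities, the zeros $\mu_n$ of $\chi_D$ are the \emph{Dirichlet}
eigenvalues of $L(\varphi)$ (boundary conditions $F_1=F_2$ at $x=0$ and $x=1$), and
the zeros $\lambda_n^\pm$ of $\Delta^2-4$ are its \emph{periodic} eigenvalues on
$[0,2]$. The zeros of $\dot\Delta=\partial_\lambda\Delta$ are denoted by
$\dot\lambda_n$. Each family is arranged by increasing real part, with ties broken by
the imaginary part and with $\lambda_n^-$ preceding $\lambda_n^+$. The index
$n\in\mathbb{Z}$ is fixed by
\begin{equation}\label{label}
\mu_n,\ \lambda_n^\pm,\ \dot\lambda_n=n\pi+o(1)\qquad\text{as }|n|\to\infty.
\end{equation}
This description of the spectra (\cite{GK}, Sections 5 and 6) is all that we take
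from the theory of ZS operators. Put $\tau_n:=(\lambda_n^++\lambda_n^-)/2$,
$\gamma_n:=\lambda_n^+-\lambda_n^-$, and $\hat f(n):=\int_0^1f(x)e^{-2\pi inx}\,dx$.

Every statement below is \emph{uniform on bounded sets of $H^N_c$}. That is, it holds
for $|n|\ge n_0$, and $\ell^2_n$ stands for a sequence of $\ell^2$-norm at most $C$,
where $n_0$ and $C$ depend only on $N$ and on a bound for $\|\varphi\|_{H^N}$.

\begin{theorem}\label{T1}
Let $\varphi\in H^N_c$, $N\ge1$. There are coefficients $c_k=c_k(\varphi)$ such that,
with
\[
\nu_n:=n\pi+\sum_{k=1}^{N+1}\frac{c_k}{n^k},
\]
one has
\[
\mu_n=\nu_n+\frac12\big(\hat\varphi_1(-n)+\hat\varphi_2(n)\big)+\frac{\ell^2_n}{n^{N+1}}.
\]
The coefficient $c_k$ depends neither on $n$ nor on $N$. It is a universal polynomial
in $h_1,\dots,h_k$, where $h_j$ is the integral over $[0,1]$ of a universal polynomial
in $\varphi_1,\varphi_2$ and their derivatives of order at most $j-1$.
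\end{theorem}

\begin{remark}
The recursions \eqref{rec} and \eqref{ck} below give $h_1=\int_0^1\varphi_1\varphi_2$,
$h_2=-i\int_0^1\varphi_1\varphi_2'$,
$h_3=\int_0^1(\varphi_1'\varphi_2'+\varphi_1^2\varphi_2^2)$, and
\[
c_1=\frac{h_1}{2\pi},\qquad c_2=\frac{h_2}{4\pi^2},\qquad c_3=\frac{h_3-2h_1^2}{8\pi^3}.
\]
(The value of $c_2$ printed in \cite{KST} has the opposite sign, but the recursion
there gives this one.) Multiplying out, $c_k$ is an integral, in general a multiple
one, of a polynomial in $\varphi_1,\varphi_2$ and their derivatives of order at most
$k-1$. This is also the representation that the proof in \cite{KST} provides.
Products of integrals cannot be avoided, since $h_1^2$ is not additive on potentials
with disjoint supports.
\end{remark}

\begin{theorem}\label{T2}
Let $N\ge1$.
\begin{itemize}
\item[(i)] If $\varphi\in H^N_c$, then, with a suitable choice of the root for each $n$,
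\[
\lambda_n^\pm=\nu_n\pm\sqrt{\hat\varphi_1(-n)\hat\varphi_2(n)}+\frac{\ell^2_n}{|n|^{N+1/2}}.
\]
\item[(ii)] If $\varphi\in H^N_r$, then
$\displaystyle\lambda_n^\pm=\nu_n\pm|\hat\varphi_1(-n)|+\frac{\ell^2_n}{n^{N+1}}$.
\end{itemize}
\end{theorem}

\noindent In \cite{KST}, item (ii) has $\ell^4_n$ in place of $\ell^2_n$.
Subtraction gives the gap lengths.

\begin{corollary}
With the same root,
$\gamma_n=2\sqrt{\hat\varphi_1(-n)\hat\varphi_2(n)}+\ell^2_n/|n|^{N+1/2}$ on $H^N_c$,
and $\gamma_n=2|\hat\varphi_1(-n)|+\ell^2_n/n^{N+1}$ on $H^N_r$.
\end{corollary}

\begin{theorem}\label{T3}
If $\varphi\in H^N_c$, $N\ge1$, then
\begin{itemize}
\item[(i)] $\dot\lambda_n=\nu_n+\ell^2_n/n^{N+1}$;
\item[(ii)] $\tau_n=\nu_n+\ell^2_n/n^{N+1}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
If $\varphi\in H^N_c$, $N\ge1$, then
\begin{itemize}
\item[(i)] $\Delta(\mu_n)=2(-1)^n+\ell^2_n/n^{N+1}$;
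\item[(ii)] $\delta(\mu_n)=(-1)^n\,i\big(\hat\varphi_1(-n)-\hat\varphi_2(n)\big)+\ell^2_n/n^{N+1}$.
\end{itemize}
\end{theorem}

The idea is to evaluate the Floquet matrix at the known point $\nu_n$ rather than at
the unknown eigenvalues. At this point a periodic change of variables turns the ZS
system into a perturbation of size $|n|^{-N}$ of the free system at frequency $n\pi$.
Picard iteration and Bessel's inequality then give, in Section \ref{S2},
\begin{equation}\label{key}
(-1)^nM(1,\nu_n)=I+R\,\Phi_n+\frac{\ell^2_n}{n^{N+1}},\qquad
\Phi_n:=\begin{pmatrix}0&\hat\varphi_1(-n)\\ \hat\varphi_2(n)&0\end{pmatrix}.
\end{equation}
The eigenvalues are so close to $\nu_n$ that the leading term of
$\partial_\lambda M$ suffices to reach them. Section \ref{S3} deduces all four theorems
in this way by $2\times2$ linear algebra. The rough estimates it needs are proved in
the Appendix.

\vspace{0.3cm}

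\noindent{\em Related work:}
Apart from the remainder in Theorem \ref{T2} (ii), the results are those of
\cite{KST}. According to that paper, selfadjoint periodic asymptotics of this form
are stated without proof by Marchenko \cite{Ma}. The proof in \cite{KST} expands the
remainders of two WKB solutions, and their $\lambda$-derivatives, along arbitrary
sequences $n\pi+O(1/n)$. This requires expansions of $M$ and $M^{-1}$ with error
$O(\lambda^{-2})$ and a lemma on perturbed Fourier coefficients. Each family of zeros
is then extracted from its own nonlinear equation, with a case analysis of square
roots for $\lambda_n^\pm$, and the bound $\tau_n-\dot\lambda_n=O(\gamma_n^2)$ is
imported from \cite{GK}. The reduction to \eqref{key} makes these steps unnecessary.

Several of our tools are borrowed. The substitution $I+W$ of Section \ref{S2}, with its
Riccati recursion, is the classical construction of the local integrals of the NLS
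equation; see \cite{FT}, Part I, Chapter I. Up to constant factors, the entries of our
$W_k$ are the WKB coefficients of \cite{KST}. Lemma \ref{Lgauge} (ii) is their
vanishing lemma, which they too obtain from the Wronskian, and equation \eqref{ck} for
the $c_k$ is the one they use, following Marchenko. A different reduction of the
periodic problem to a $2\times2$ matrix underlies the Fourier method of
\cite{GK1,DM}. The device of integrating a derivative from $\lambda_n^-$ to
$\lambda_n^+$ occurs in \cite{DM}, Section 2.

\vspace{0.3cm}

\noindent{\em Notation:}
We write $|A|$ for the operator norm of a matrix and identify scalars with multiples of
$I$. Implied constants, and the meaning of ``bounded'' and ``large'', depend only on $N$
and on a bound for $\|\varphi\|_{H^N}$. For functions of $x$, the symbol $O(\cdot)$
refers to the norm of $L^2[0,1]$ unless we say otherwise. Note that
$O(n^{-N-2})=\ell^2_n/n^{N+1}$, that $R^2=-I$, and that $R$ anticommutes with
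off-diagonal matrices. For a matrix function $A$ put
\[
\Fn A:=\int_0^1e^{2n\pi xR}A(x)\,dx .
\]
By Bessel's inequality, $\Fn A=\ell^2_n$ if $A$ is independent of $n$ and bounded in
$L^2$. For $A\in H^1$, integration by parts gives $\Fn(RA')=2n\pi\,\Fn A$. In
particular, $\Phi_n=\Fn\Phi=\ell^2_n/n^N$.

\section{Special values of the Floquet matrix}\label{S2}

In this section we define the $c_k$ and prove \eqref{key}. Let
\begin{equation}\label{rec}
W_1:=\Phi,\qquad W_{k+1}:=RW_k'+\sum_{j=1}^{k-1}W_j\Phi W_{k-j}\quad(1\le k\le N).
\end{equation}
Each $W_k$ is off-diagonal, and its entries are universal polynomials in
$\varphi_1,\varphi_2$ and their derivatives of order at most $k-1$. Since $H^m$ is an
algebra for $m\ge1$, induction shows that $W_k$ is bounded in $H^{N+1-k}$ and that
$W_k-(R\partial_x)^{k-1}\Phi$ is bounded in $H^{N+2-k}$. For $k=N+1$ this yields
\begin{equation}\label{top}
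\Fn W_{N+1}=(2n\pi)^N\Phi_n+\frac{\ell^2_n}{n}.
\end{equation}
For $\lambda\in\mathbb{C}$ with $|\lambda|$ large, set
\[
\eps:=\frac1{2\lambda},\qquad W:=\sum_{k=1}^N\eps^kW_k,\qquad
S:=W_{N+1}+\sum_{\substack{1\le j,l\le N\\ j+l>N}}\eps^{j+l-N}W_j\Phi W_l .
\]
Both $W$ and $S$ are off-diagonal, and $W$ is periodic with $\sup_x|W|=O(\eps)$.
Comparing powers of $\eps$ and using \eqref{rec}, we find
\begin{equation}\label{ric}
RW'-2\lambda W+\Phi+W\Phi W=\eps^NS .
\end{equation}

\begin{lemma}\label{Lgauge}
\begin{itemize}
\item[(i)] For $|\lambda|$ large,
\begin{equation}\label{conj}
M(1,\lambda)=(I+W(0))\,G(1)\,(I+W(0))^{-1},
\end{equation}
where $G'=R(Q-\lambda)G$, $G(0)=I$, and
\begin{equation}\label{Q}
Q=\sum_{k=1}^{N+1}\eps^k\,\Phi W_k+\eps^NS+O(\eps^{N+2}).
\end{equation}
\item[(ii)] For $1\le k\le N+1$, the diagonal matrix $h_k:=\int_0^1\Phi W_k\,dx$ is a scalar.
\end{itemize}
\end{lemma}

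\begin{proof}
(i) Define $G$ by $M(x,\lambda)=(I+W(x))G(x)(I+W(0))^{-1}$. Then \eqref{conj} holds
because $W(1)=W(0)$. From $R(I+W)=(I-W)R$ and \eqref{ric} we get
\[
0=(L(\varphi)-\lambda)(I+W)G=(I-W)\big(RG'+(\Phi W-\lambda)G\big)+\eps^NSG .
\]
Thus $G'=R(Q-\lambda)G$ with $Q:=\Phi W+\eps^N(I-W)^{-1}S$. Formula \eqref{Q} follows,
since $(I-W)^{-1}=I+\eps\Phi+O(\eps^2)$ uniformly in $x$ and $S=W_{N+1}+O(\eps)$.

(ii) We have $\det G(1)=1$ by \eqref{conj}, and $\tr R=\tr RS=0$. Liouville's formula
therefore reads
\[
1=\exp\Big(\sum_{k=1}^{N+1}\eps^k\tr(Rh_k)+O(\eps^{N+2})\Big).
\]
The exponent tends to $0$ with $\eps$, so it vanishes for all small $\eps$. Hence
$\tr(Rh_k)=0$ for each $k$, which says that the diagonal entries of $h_k$ are equal.
\end{proof}

We choose the coefficients of $\zeta(t):=\sum_{k=1}^{N+1}c_kt^k$ so that
\begin{equation}\label{ck}
\zeta(t)=\sum_{k=1}^{N+1}h_k\Big(\frac{t}{2\pi+2t\zeta(t)}\Big)^k+O(t^{N+2})
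\qquad\text{as }t\to0 .
\end{equation}
The coefficient of $t^k$ on the right is a universal polynomial in $h_1,\dots,h_k$ and
$c_1,\dots,c_{k-2}$. So \eqref{ck} determines the $c_k$ recursively, and they have the
form stated in Theorem \ref{T1}. The $h_k$ and $c_k$ are bounded, hence so is the
constant in the error term. Taking $t=1/n$, we obtain
\begin{equation}\label{nu}
\nu_n-\sum_{k=1}^{N+1}\frac{h_k}{(2\nu_n)^k}=n\pi+O(n^{-N-2}).
\end{equation}

\begin{proposition}\label{Pkey}
Estimate \eqref{key} holds uniformly on bounded sets of $H^N_c$, $N\ge1$.
\end{proposition}

\begin{proof}
Take $\lambda=\nu_n$, so that $\eps=O(1/n)$. The diagonal matrix
\[
Z(x):=\sum_{k=1}^{N+1}\eps^k\int_0^x(\Phi W_k-h_k)\,dy
\]
vanishes at $x=0$ and $x=1$. By \eqref{Q} and \eqref{nu},
\[
Q-\lambda=Z'-n\pi+\eps^NS+O(n^{-N-2}).
\]
Write $G=e^{R(Z-n\pi x)}Y$. Then $Y(0)=I$, $Y(1)=(-1)^nG(1)$, and $Y'=BY$ with
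\begin{align*}
B&=\eps^NR\,e^{2n\pi xR}\,e^{-RZ}Se^{RZ}+O(n^{-N-2})\\
 &=\eps^NR\,e^{2n\pi xR}\,(W_{N+1}+\eps V)+O(n^{-N-2}).
\end{align*}
Here $V:=\partial_\eps(e^{-RZ}Se^{RZ})|_{\eps=0}$, with $Z$ and $S$ viewed as
polynomials in $\eps$. Their coefficients are bounded in $L^\infty$ and in $L^2$,
respectively, so $V$ is bounded in $L^2$. It does not depend on $n$. Since
$B=O(n^{-N})$ and $3N\ge N+2$, Picard iteration gives
\[
Y(1)=I+\int_0^1B(x)\,dx+\int_0^1\!\!\int_0^xB(x)B(y)\,dy\,dx+O(n^{-N-2}).
\]
By \eqref{top} and $2n\pi\eps=1+O(n^{-2})$, the single integral equals
\[
\eps^NR\,(\Fn W_{N+1}+\eps\,\Fn V)+O(n^{-N-2})=R\,\Phi_n+\frac{\ell^2_n}{n^{N+1}} .
\]
The double integral equals
\[
\eps^{2N}\int_0^1\!\!\int_0^xe^{2n\pi(x-y)R}\,W_{N+1}(x)W_{N+1}(y)\,dy\,dx+O(n^{-2N-1}).
\]
The last integral is $\ell^2_n$ by Bessel's inequality on $[0,1]^2$, applied to
$\mathbf{1}_{\{y<x\}}W_{N+1}(x)W_{N+1}(y)$. As $2N\ge N+1$, we conclude that
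\[
(-1)^nG(1)=I+R\,\Phi_n+\frac{\ell^2_n}{n^{N+1}}.
\]
The conjugation \eqref{conj} by $I+O(1/n)$ changes $R\Phi_n$ only by
$O(|\Phi_n|/|n|)=\ell^2_n/n^{N+1}$. This proves \eqref{key}.
\end{proof}

\section{Proof of the main results}\label{S3}

Let $|n|$ be large. By Lemma \ref{Lrough} (ii) in the Appendix, the points
$\mu_n,\lambda_n^\pm,\dot\lambda_n$ lie in a disc $D_n=\{|\lambda-n\pi|<K/|n|\}$. We
take $K$ so large that $\nu_n\in D_n$ as well. Define
\[
A_n(\lambda):=R\big((-1)^nM(1,\lambda)-I\big),\qquad
\rho_n:=|A_n(\nu_n)+\Phi_n|+\frac{|\Phi_n|}{|n|}.
\]
Then $|\Phi_n|\le|n|\rho_n$, and Proposition \ref{Pkey} gives
$\rho_n=\ell^2_n/n^{N+1}$. With $u:=(1,1)^T$, the identities $u^TRu=0$ and
$\det R=\det M=1$ imply
\begin{equation}\label{char}
u^TA_nu=2(-1)^n\chi_D,\qquad \det A_n=2-(-1)^n\Delta .
\end{equation}
By Lemma \ref{Lrough} (i), $\dot A_n=e^{-(\lambda-n\pi)R}+O(1/n)=I+O(1/n)$ on $D_n$.
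Integrating from $\nu_n$, we get for $\nu_n+z\in D_n$
\begin{equation}\label{lin}
A_n(\nu_n+z)=z-\Phi_n+O\big(\rho_n+|z|/|n|\big).
\end{equation}
The same estimate of $\dot A_n$ gives
$\partial_\lambda\det A_n=\tr A_n+O(|A_n|/|n|)$. Hence, by \eqref{char} and
\eqref{lin},
\begin{equation}\label{dlin}
(-1)^{n+1}\dot\Delta(\nu_n+z)=2z+O\big(\rho_n+|z|/|n|\big).
\end{equation}
Both error terms are $O(\rho_n)$ as soon as $z=O(|n|\rho_n)$. We abbreviate
$a_n:=\hat\varphi_1(-n)$ and $b_n:=\hat\varphi_2(n)$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $z:=\mu_n-\nu_n$. By \eqref{char} and \eqref{lin},
\[
0=u^TA_n(\mu_n)u=2z-a_n-b_n+O\big(\rho_n+|z|/|n|\big).
\]
This gives first $z=O(|n|\rho_n)$ and then $z=\frac12(a_n+b_n)+O(\rho_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
With the same $z$, estimate \eqref{lin} reads
\[
(-1)^nM(1,\mu_n)=I-RA_n(\mu_n)=
\begin{pmatrix}1-iz&ia_n\\-ib_n&1+iz\end{pmatrix}+O(\rho_n).
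\]
Add the diagonal entries for (i) and the off-diagonal entries for (ii).
\end{proof}

\noindent Since $|\Phi_n|^2=O(\rho_n)$, taking a logarithm also recovers the asymptotics
of the norming constants found in \cite{KST}.

\begin{corollary}
For $\varphi\in H^N_c$, $N\ge1$,
\[
\kappa_n:=2\log\Big((-1)^n\frac{\Delta(\mu_n)+\delta(\mu_n)}2\Big)
=i\big(\hat\varphi_1(-n)-\hat\varphi_2(n)\big)+\frac{\ell^2_n}{n^{N+1}} .
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The left side of \eqref{dlin} vanishes at $z=\dot\lambda_n-\nu_n$, so this $z$ is
$O(\rho_n)$.

(ii) Let $z_\pm:=\lambda_n^\pm-\nu_n$. By Lemma \ref{Lrough} (i),
$\Delta=2(-1)^n+O(1/n)$ on $D_n$, so $\Delta(\lambda_n^\pm)=2(-1)^n$. By \eqref{char},
the kernel of $A_n(\lambda_n^\pm)$ contains a unit vector $v_\pm$. Applying \eqref{lin}
to it gives $(z_\pm-\Phi_n)v_\pm=O(\rho_n+|z_\pm|/|n|)$, and therefore
\begin{equation}\label{null}
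z_\pm=O(|n|\rho_n),\qquad (z_\pm-\Phi_n)v_\pm=O(\rho_n).
\end{equation}
Next, $\int_0^1\dot\Delta(\lambda_n^-+t\gamma_n)\,dt=0$. For $\gamma_n\ne0$ this holds
because $\Delta(\lambda_n^+)=\Delta(\lambda_n^-)$, and for $\gamma_n=0$ because
$\lambda_n^-$ is a double zero of $\Delta^2-4$. Averaging \eqref{dlin} over the segment
from $z_-$ to $z_+$, we obtain
\begin{equation}\label{sum}
2(\tau_n-\nu_n)=z_++z_-=O(\rho_n),
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{sum} it suffices to treat $z_+$.

(i) Multiply the second relation in \eqref{null} by $z_++\Phi_n$. As
$\Phi_n^2=a_nb_n$, we get $z_+^2-a_nb_n=O(|n|\rho_n^2)$. If $w$ is a square root of
$a_nb_n$ nearest to $z_+$, then
\[
|z_+-w|\le|z_+^2-w^2|^{1/2}=O(|n|^{1/2}\rho_n)=\frac{\ell^2_n}{|n|^{N+1/2}} .
\]

(ii) Now $b_n=\overline{a_n}$, so $\Phi_n$ is Hermitian with eigenvalues $\pm|a_n|$. By
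\eqref{null}, $z_+$ lies within $O(\rho_n)$ of one of them. If this eigenvalue is
$-|a_n|$, then \eqref{sum} gives $0\le\operatorname{Re}(z_+-z_-)=-2|a_n|+O(\rho_n)$,
whence $a_n=O(\rho_n)$. In either case $z_+=|a_n|+O(\rho_n)$.
\end{proof}

\section{Appendix: Rough estimates}

The following estimates are standard (compare \cite{GK} and \cite{KST}, Appendix C).
We deduce them from Lemma \ref{Lgauge} (i). Put
$\eta:=e^{|\operatorname{Im}\lambda|}/|\lambda|$.

\begin{lemma}\label{Lrough}
The following holds uniformly on bounded sets of $H^N_c$, $N\ge1$.
\begin{itemize}
\item[(i)] For $|\lambda|$ large,
\[
M(1,\lambda)=e^{-\lambda R}+O(\eta),\qquad \dot M(1,\lambda)=-Re^{-\lambda R}+O(\eta).
\]
\item[(ii)] There is $K>0$ such that, for $|n|$ large, $\mu_n$, $\lambda_n^\pm$ and
$\dot\lambda_n$ lie in $D_n:=\{|\lambda-n\pi|<K/|n|\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The matrix $G$ of Lemma \ref{Lgauge} satisfies
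\[
G(x)=e^{-\lambda xR}+\int_0^xe^{-\lambda(x-y)R}\,RQ(y)G(y)\,dy,\qquad Q=O(1/\lambda).
\]
By Gronwall's inequality, $e^{-|\operatorname{Im}\lambda|x}|G(x)|$ is bounded on
$[0,1]$. So the integral is $O(\eta)$ at $x=1$, and \eqref{conj} gives the first
estimate. The second follows by Cauchy's inequality on circles of radius $1$.

(ii) By (i), $\chi_D=\sin\lambda+O(\eta)$, $\dot\Delta=-2\sin\lambda+O(\eta)$, and
\[
\Delta^2-4=(m_1-m_4)^2+4m_2m_3=-4\big(\sin\lambda+O(\eta)\big)^2+O(\eta^2).
\]
On the strip $\Pi_n:=\{|\operatorname{Re}\lambda-n\pi|\le\pi/2\}$ we have
$|\lambda|\ge|n|$ and
$|\sin\lambda|\ge c\,e^{|\operatorname{Im}\lambda|}\min(1,|\lambda-n\pi|)$ with an
absolute constant $c>0$. For $|n|\ge K$ it follows that $|\sin\lambda|\ge cK\eta$ on
$\Pi_n\setminus D_n$. On this set the three functions thus equal $\sin\lambda$,
$-2\sin\lambda$ and $-4\sin^2\lambda$ up to factors $1+O(1/K)$. Fix $K$ large. Then
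they have no zeros in $\Pi_n\setminus D_n$, and by Rouch\'e's theorem they have one,
one and two zeros in $D_n$, respectively. The strips with $|n|\ge n_0$ cover two
half-planes. Hence the ordering by real parts, together with \eqref{label},
identifies these zeros as $\mu_n$, $\dot\lambda_n$ and $\lambda_n^\pm$.
\end{proof}

\end{document}
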